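\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tw}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\fpd}{fpd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rk}{rk}
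\DeclareMathOperator{\chr}{char}

\begin{document}
\title[Frobenius-Perron trichotomy]{The Frobenius-Perron Trichotomy for\\ Categories with a Full Exceptional Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Zhou showed that the representation type of an acyclic quiver can be read off from the Frobenius-Perron dimensions attached to the monoidal structures on its derived category. We prove the corresponding trichotomy for every connected algebraic triangulated category with a full exceptional sequence. This covers acyclic quivers with arbitrary relations, algebras of global dimension two, and all quasi-hereditary algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

All categories and functors are linear over an algebraically closed field $\Bbbk$.

The Frobenius-Perron dimension $\fpd$ of an endofunctor was defined in \cite{CG}, following the model of fusion categories. In a monoidal triangulated category it gives an invariant $\fpd(M):=\fpd(M\otimes-)$ of each object $M$.

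\begin{definition}\cite[Definition 0.2]{ZZ}
A monoidal triangulated structure is {\it $\fpd$-finite} if every object has finite $\fpd$. It is {\it $\fpd$-wild} if some indecomposable object has infinite $\fpd$. In the remaining case it is {\it $\fpd$-tame}.
\end{definition}

The main theorem of Zhang and Zhou \cite[Theorem 0.3]{ZZ} concerns $D^b(\rep Q)$ for a finite acyclic quiver $Q$, which we take to be connected. If $Q$ is Dynkin, all monoidal triangulated structures are $\fpd$-finite. If $Q$ is Euclidean, tame and wild structures occur and finite ones do not. If $Q$ is wild, all structures are $\fpd$-wild.

For non-hereditary algebras, Frobenius-Perron dimensions have been studied by Wicks \cite{Wi}, Chen-Chen \cite{CC}, Adachi-Kase \cite{AK} and Miyamoto \cite{Mi}. These works concern the invariant attached to $\Ext^1$ on a module category. As far as we know, the trichotomy for monoidal structures has not been extended beyond path algebras. The proof in \cite{ZZ} starts from the known division of quivers into three types. Once relations are allowed there is no such list to start from, and one has to be deduced from the finiteness of $\fpd$.

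To state the result we need one more family of categories. For $p,q,d\geq1$, take the quiver formed by two paths of lengths $p$ and $q$ with a common source and a common target. Give one arrow of the first path degree $d$, and all other arrows degree $0$. Let $\A(p,q,d)$ be the perfect derived category of the path algebra, viewed as a dg algebra with zero differential. These categories occur in the study of derived-discrete algebras \cite{KY,FX}. We call a triangulated category {\it Dynkin} or {\it Euclidean} if it is equivalent to $D^b(\rep Q)$ for a connected acyclic quiver $Q$ of that type.

\begin{theorem}\label{main}
Let $\T$ be a connected, $\Ext$-finite, algebraic triangulated category with a full exceptional sequence.
\begin{enumerate}
\item[(1)] $\T$ has an $\fpd$-finite monoidal triangulated structure if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\T$ is Dynkin;
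\item[(b)] $\T\simeq\A(p,q,d)$ with $d\in\{1,2\}$ and $(p,q,d)\neq(1,1,1)$;
\item[(c)] $\T\simeq\A(1,1,1)$ and $\chr\Bbbk=2$.
\end{enumerate}
\item[(2)] $\T$ has an $\fpd$-tame structure but no $\fpd$-finite structure if and only if $\T$ is Euclidean.
\item[(3)] In all other cases, every monoidal triangulated structure on $\T$ is $\fpd$-wild.
\end{enumerate}
\end{theorem}

The monoidal structures are not assumed to be symmetric, rigid, or induced by a dg structure. Part (3) is never vacuous, by the next result.

\begin{theorem}\label{second}
Every $\T$ as in Theorem \ref{main} has a monoidal triangulated structure. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $\T$ is Dynkin;
\item[(b)] every monoidal triangulated structure on $\T$ is $\fpd$-finite;
\item[(c)] no monoidal triangulated structure on $\T$ is $\fpd$-wild.
\end{enumerate}
\end{theorem}

The standard modules of a quasi-hereditary algebra form a full exceptional sequence, and algebras of global dimension at most two are quasi-hereditary \cite{DR}. This gives the following.

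\begin{corollary}
Theorems \ref{main} and \ref{second} hold for the bounded derived category of every connected quasi-hereditary algebra. In particular they hold for $\Bbbk Q/I$ with $Q$ connected and acyclic and $I$ any admissible ideal, and for every connected finite dimensional algebra of global dimension at most two.
\end{corollary}

Three features have no hereditary counterpart. A category can carry both a finite and a wild structure. A tame algebra can have only wild structures [Example \ref{tubular}]. Finally, the answer can depend on the characteristic [Example \ref{auslander}]. We do not decide whether the categories in (1b) and (1c) also carry $\fpd$-tame structures.

We use two results of \cite{ZZ} without reproving them: all structures on a Dynkin category are finite, and a Euclidean category has a tame structure and no finite one. The main step here is the converse classification, Theorem \ref{class}. It is organized around exceptional pairs. Pairs with large morphism spaces were used as a sign of wildness, in a different problem, in \cite{DHKK}.

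Sections 1 and 2 collect definitions and facts on graded quivers. Section 3 derives restrictions from the Frobenius-Perron dimensions of the shift functors, and Section 4 derives further restrictions from the tensor product. They are combined in Section 5. Section 6 constructs monoidal structures and settles the case of $\A(p,q,d)$. Section 7 finishes the proofs, and Section 8 gives examples.

\section{Basic definitions}

\begin{definition}\cite{CG}
An object $X$ is a {\it brick} if $\End(X)=\Bbbk$. A {\it brick set} is a set of bricks with no nonzero morphisms between distinct members. For an endofunctor $\sigma$, the number $\fpd(\sigma)$ is the supremum, over finite brick sets $\phi$, of the spectral radii of the matrices $(\dim\Hom(Y,\sigma X))_{Y,X\in\phi}$.
\end{definition}

As in \cite[Definition 1.1]{ZZ}, a {\it monoidal triangulated structure} is a $\Bbbk$-linear monoidal structure that is exact in each variable and compatible with the shift. We understand the compatibility to be that of a suspended monoidal category \cite{SA}. Its sign rule is used only in Proposition \ref{char}.

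\begin{convention}
$\T$ is always an $\Ext$-finite algebraic triangulated category with a full exceptional sequence. It is {\it connected} if it is nonzero and is not a product of two nonzero triangulated categories. We write
$$\Hom^j(X,Y)=\Hom(X,Y[j]),\qquad h^j(X,Y)=\dim\Hom^j(X,Y),$$
and put $h=\sum_jh^j$ and $\chi=\sum_j(-1)^jh^j$. Thus $\Ext$-finite means that $h$ is finite. An object $E$ is exceptional if $h(E,E)=1$. In an exceptional sequence $(E_1,\dots,E_n)$ we have $h(E_j,E_i)=0$ for $j>i$.
\end{convention}

We use the standard theory of exceptional sequences \cite{Bo,BK}. The category $\T$ is Krull-Schmidt and has a Serre functor, and exceptional sequences generate admissible subcategories. An exceptional pair $(A,B)$ has mutations $(L_AB,A)$ and $(B,R_BA)$, defined by the triangles
$$\Hom^*(A,B)\otimes A\to B\to L_AB,\qquad R_BA\to A\to\Hom^*(A,B)^\vee\otimes B.$$

An exceptional sequence is called {\it extendable} if it is a subsequence of a full one. By mutating the other terms it can be made an initial segment. Hence any other exceptional sequence generating the same subcategory is extendable too.

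An object $S$ is {\it $w$-spherical}, for $w\in\Z$, if $\End^*(S)\cong\Bbbk\oplus\Bbbk[-w]$ and the Serre functor sends $S$ to $S[w]$. Then the twist
$$\Tw_SX=\cone(\Hom^*(S,X)\otimes S\to X)$$
is an autoequivalence and $\Tw_SS\cong S[1-w]$. See \cite{ST}, and \cite[Section 3]{HKP} for arbitrary $w$. If $S$ is spherical in an admissible subcategory and is orthogonal on both sides to a semiorthogonal complement, then $S$ is spherical in $\T$.

\begin{definition}
$\T$ is {\it shift-finite} if $\fpd([j])<\infty$ for every $j\in\Z$.
\end{definition}

This property passes to full triangulated subcategories and to $\T^{op}$. It implies that, for each fixed $j$, the number $h^j(X,X)$ is bounded on bricks. The next lemma is a variant of \cite[Lemma 6.6]{ZZ}.

\begin{lemma}\label{unit}
Suppose that $\T$ is connected and monoidal triangulated. Then the unit $\one$ is indecomposable. If the structure is not $\fpd$-wild, then $\T$ is shift-finite.
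\end{lemma}

\begin{proof}
If $\one=U\oplus U'$, then $X\cong(U\otimes X)\oplus(U'\otimes X)$ naturally in $X$. So $\T$ is the product of the kernels of $U\otimes-$ and $U'\otimes-$. One of these is all of $\T$, and evaluating at $\one$ gives $U=0$ or $U'=0$. The second assertion follows from $\fpd([j])=\fpd(\one[j])$.
\end{proof}

\section{Preliminaries on graded quivers}

Consider the path algebra of a finite acyclic graded quiver. It is hereditary, so every dg module is isomorphic in the derived category to its cohomology. Perfect objects are therefore finite dimensional graded representations, with $[1]$ the shift of grading. A projective resolution gives
\begin{equation}\label{orbit}\tag{E2.0.1}
\Hom(X,Y)\cong\Hom_{\rm gr}(X,Y)\oplus\Ext^1_{\rm gr}(X,Y[-1]),
\end{equation}
see also \cite{KY}. This applies to the category generated by an exceptional pair $(A,B)$, where the arrows form a homogeneous basis of $\Hom^*(A,B)$.

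We call $(A,B)$ a {\it Kronecker pair} if $h(A,B)=2$. Choose a homogeneous basis $x,y$ of $\Hom^*(A,B)$, shift $B$ so that $\deg y=0$, and put $d=\deg x$. Exchanging $x$ and $y$ changes the sign of $d$. We call $|d|$ the {\it gap} of the pair. We write
$$\OO=A,\qquad\OO(1)=B,\qquad\K=\langle\OO,\OO(1)\rangle.$$
If $d=0$, then $\K\simeq D^b(\coh\PP^1)$. In general, the representation theory of the Kronecker quiver and \eqref{orbit} give the following graded form of the usual description of $\PP^1$.

\begin{lemma}\label{kron}
\begin{enumerate}
\item[(1)] Up to shift, the indecomposable objects of $\K$ are exceptional objects $\OO(n)$, $n\in\Z$, and torsion objects $S_\lambda^{(m)}$ of length $m\geq1$. Here $\lambda\in\PP^1$ if $d=0$, and $\lambda\in\{0,\infty\}$ if $d\ne0$. The torsion objects at different points form mutually orthogonal thick subcategories.
\item[(2)] There are triangles $\OO(n-1)[-d]\to\OO(n)\oplus\OO(n)[-d]\to\OO(n+1)$. For $n\geq1$, the space $\Hom^*(\OO(a),\OO(a+n))$ has basis $x^iy^{n-i}$, $0\le i\le n$. The space $\Hom^*(\OO(a+n),\OO(a))$ has a basis in degrees $1-id$, $1\le i\le n-1$.
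\item[(3)] For every $n$, $S_0^{(m)}$ is the cone of $x^m\colon\OO(n-m)[-md]\to\OO(n)$, and $\Hom^*(\OO(n),S_0^{(m)})=\Bbbk[t]/(t^m)$ with $t=x/y$ of degree $d$. The algebra $\End^*(S_0^{(m)})$ has basis $t^i,t^i\xi$ for $0\le i<m$, where $\xi$ is an extension class of degree $1-md$. The symmetric statements hold at $\infty$.
\item[(4)] Put $S_\lambda=S_\lambda^{(1)}$, with $S_\infty=\cone(y\colon\OO\to\OO(1))$. Then $\Hom^*(\OO(n),S_\infty)$ is one-dimensional, in degree $(1-n)d$. In $\K$, the object $S_0$ is $(1-d)$-spherical and $S_\infty$ is $(1+d)$-spherical.
\end{enumerate}
\end{lemma}

When $\K\subseteq\T$, we write $\pi\colon\T\to\K$ for the right adjoint of the inclusion.

\begin{lemma}\label{conn}
If $\T$ is connected and $(\OO,\OO(1))$ is extendable, then there is a full exceptional sequence $(\OO,\OO(1),E_1,\dots,E_m)$ with $\pi E_i\neq0$ for all $i$.
\end{lemma}

\begin{proof}
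Choose a full sequence with $\pi E_1,\dots,\pi E_k$ nonzero and $k$ maximal, and suppose $k<m$. Since $\T$ is connected, some $E_j$ with $j>k$ is not orthogonal to $\langle\K,E_1,\dots,E_k\rangle$. After mutating the intermediate terms we may assume $j=k+1$. By maximality $\pi E_{k+1}=0$. So there is a largest $i\le k$ with $h(E_i,E_{k+1})\ne0$. Move $E_{k+1}$ past the orthogonal terms $E_{i+1},\dots,E_k$, and then mutate it through $E_i$. The new term has projection $\Hom^*(E_i,E_{k+1})\otimes\pi E_i[1]\ne0$. This contradicts maximality.
\end{proof}

\begin{lemma}\label{dynkin}
If $h(A,B)\le1$ for every extendable pair $(A,B)$, then $\T$ is a product of Dynkin categories.
\end{lemma}

\begin{proof}
We first note that an irreducible root system is not covered by two hyperplanes. Otherwise the sets $R_1,R_2$ of roots outside the two hyperplanes are nonempty and disjoint. If $\alpha\in R_1$ and $\beta\in R_2$ were not orthogonal, then $s_\alpha\beta$ would lie in both sets. So $R_1\perp R_2$. But the span of $R_1$ is stable under the Weyl group and hence is the whole space, a contradiction.

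Now write $\T=\langle\T',E\rangle$, where $E$ is the last term of a full exceptional sequence. By induction $\T'$ is a product of Dynkin categories $\T_i$. Let $N_i\in\T_i$ represent $\Hom(-,E)$ on $\T_i$. Every indecomposable $X\in\T_i$ is a summand of a tilting object with hereditary endomorphism algebra, given by a slice \cite{Ha}. So $(X,E)$ is extendable and $h(X,N_i)\le1$.

Suppose $N_i$ has a summand $N'\oplus N''$ with $N',N''$ indecomposable. The first paragraph and Gabriel's theorem give an indecomposable $X$ with $\chi(X,N')\neq0\neq\chi(X,N'')$, which is impossible. Thus $N_i$ is zero or indecomposable. Choose a tilting object $U_i$ as above having $N_i$ as a summand. Then $E\oplus\bigoplus U_i$ is a tilting object of $\T$. Its endomorphism algebra is a one-point extension by a projective module, and is the path algebra of a forest.

If this forest had a Euclidean subquiver, the corresponding summands would generate the derived category of a weighted projective line \cite{GL}. That category has a full exceptional sequence containing a Kronecker pair, contrary to the hypothesis.
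\end{proof}

\section{Shift-finite categories}

We begin with two ways of producing bricks with many self-extensions in a fixed degree.

\begin{lemma}\label{cone}
Let $Y,Y'$ be exceptional objects with $h^{-1}(Y,Y')=h^1(Y',Y)=0$. Let $Z$ be the cone of a nonzero, non-invertible morphism $Y\to Y'$. Then $Z$ is a brick, and for all $j$
$$h^{j+1}(Z,Z)\ \geq\ h^j(Y,Y')-h^{j+1}(Y',Y)-2.$$
\end{lemma}

\begin{proof}
The triangle $Y\to Y'\to Z$ gives $h^0(Y',Z)\le1$ and $h^0(Y[1],Z)=0$. Hence $h^0(Z,Z)=1$. The same triangle gives
\begin{align*}
h^{j+1}(Z,Z)&\ge h^j(Y,Z)-h^j(Y',Z),\\
h^j(Y,Z)&\ge h^j(Y,Y')-1,\\
h^j(Y',Z)&\le1+h^{j+1}(Y',Y).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{zigzag}
Let $f\colon P\to Q$ be a morphism in $\T$ with $h(Q,P)=0$. Define
$$\partial^i\colon\End^i(P)\oplus\End^i(Q)\to\Hom^i(P,Q),\qquad(a,b)\mapsto bf-fa.$$
Suppose that there are integers $D\neq0$ and $j$ such that
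\begin{enumerate}
\item[(a)] $\ker\partial^0=\Bbbk(1,1)$, and $\partial^i$ is injective for all other $i\in D\Z$;
\item[(b)] $\partial^D$ is not surjective and $\partial^j$ is not injective;
\item[(c)] $\partial^i$ is surjective whenever $i\equiv-1$ or $i\equiv j$ modulo $D$.
\end{enumerate}
Then $\T$ is not shift-finite.
\end{lemma}

\begin{proof}
Choose $g\in\Hom^D(P,Q)$ outside the image of $\partial^D$. Put $P_n=\bigoplus_{r=1}^nP[rD]$ and $Q_n=\bigoplus_{r=1}^nQ[rD]$. Let $X_n$ be the cone of the morphism $P_n\to Q_n$ with components $f\colon P[rD]\to Q[rD]$ and $g\colon P[rD]\to Q[(r+1)D]$. Let $\Delta$ be the analogue of $\partial$ for this morphism. Since $h(Q,P)=0$, there are exact sequences
$$0\to\operatorname{coker}\Delta^{i-1}\to\End^i(X_n)\to\ker\Delta^i\to0.$$

Give weight $r'-r$ to a matrix entry from the $r$-th to the $r'$-th summand. Then $\Delta=\Delta_f+\Delta_g$, where $\Delta_f$ acts entrywise by $\partial$ (up to signs) and $\Delta_g$ raises the weight by one. By (c) and triangularity, $\Delta^{-1}$ and $\Delta^j$ are surjective. In particular $\dim\ker\Delta^j=\dim\ker\Delta_f^j\ge n$.

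The lowest weight component of a nonzero element of $\ker\Delta^0$ lies in $\ker\Delta_f$. By (a) it has weight zero and consists of scalars $(a_r,a_r)$. The equation in weight one says that $(a_{r+1}-a_r)g$ is in the image of $\partial^D$, so all $a_r$ are equal. After subtracting this scalar, the same argument shows that nothing is left. Thus $X_n$ is a brick with $h^j(X_n,X_n)\ge n$.
\end{proof}

\begin{proposition}\label{pairs}
If $\T$ is shift-finite, then every exceptional pair $(A,B)$ has $h(A,B)\le2$, and every Kronecker pair has gap at most $2$.
\end{proposition}

\begin{proof}
Suppose that $V=\Hom^*(A,B)$ has dimension at least $3$. We may assume that its lowest and highest degrees are $0$ and $m$.

If $m=0$, the indecomposable representations of dimension vector $(1,1)$ form an infinite brick set. The Euler form gives $h^1\ge\dim V-2>0$ between any two of them, so $\fpd([1])=\infty$.

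Let $m>0$. The preprojective representations $A_0=A,A_1=B,A_2,\dots$ are exceptional. They fit into exact sequences of graded representations
$$0\to A_{n-1}[-m]\to V_n\otimes A_n\to A_{n+1}\to0,$$
where $V_n=V$ for even $n$ and $V_n=V^\vee[-m]$ for odd $n$. Induction gives $h^j(A_n,A_0)=0$ for $j>0$. Let $v_n(z)$ and $p_n(z)$ be the graded dimensions of $V_n$ and $\Hom^*(A_0,A_n)$. Since $A_0$ is projective, $p_{n+1}=v_np_n-z^mp_{n-1}$. So $p_n$ is a polynomial congruent to $v_0\cdots v_{n-1}$ modulo $z^m$. The polynomial $v_0v_1$ has positive constant term, and it is not congruent to $1$ because $\dim V\geq3$. Hence $h^j(A_0,A_n)$ is unbounded for some fixed $0\le j<m$. Lemma \ref{cone} shows that $\T$ is not shift-finite.

Now take a Kronecker pair with $d\ge3$. By Lemma \ref{kron}(2), the objects
$$X_a=\OO[-ad],\qquad Y_{b,r}=\OO(2N)[bd+r]\qquad(0\le a,b<N,\ 1\le r\le d-2)$$
form a brick set. Moreover $h^{-1}$ is nonzero along every step of
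$$X_a\to Y_{b,1}\to Y_{b,2}\to\dots\to Y_{b,d-2}\to X_{a'}$$
for all $a,b,a'$. Hence $\fpd([-1])^{d-1}\ge N^2$ for all $N$.
\end{proof}

Let $\T$ be shift-finite and let $(\OO,\OO(1),E)$ be an exceptional sequence. Then $h(\OO(n),\pi E)=h(\OO(n),E)\le2$ for all $n$. Therefore
\begin{equation}\label{tors}\tag{E3.3.1}
\pi E\text{ is torsion, of length }h(\OO,E)=h(\OO(1),E)\le2.
\end{equation}

The next proof uses the braid group action of \cite{ST}. Its second step is a Farey recursion of the kind studied in \cite{BBL}.

\begin{lemma}\label{cusp}
Let $(\OO,\OO(1),E)$ be an exceptional sequence with $d\neq0$ and $\pi E\cong S_0^{(2)}$. Then $\T$ is not shift-finite.
\end{lemma}

\begin{proof}
We may assume that the three objects generate $\T$. Put $w=1+d$, $c=3d-1$ and $H=\Hom^*(\OO,-)$. Let $C_1=S_\infty$, and let $C_2$ be the cone of the morphism $\OO(1)\to E$ given by $1\in\Bbbk[t]/(t^2)$. Then $C_1$ is orthogonal to $E$ and $C_2$ is orthogonal to $\OO$, on both sides. By Lemma \ref{kron}(4), applied to $\K$ and to $\langle\OO(1),E\rangle$, both objects are $w$-spherical in $\T$. We have
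$$\Hom^*(C_2,C_1)=\Bbbk[-1],\qquad H(C_1)=\Bbbk[-d],\qquad H(C_2)=0.$$

Call $(U,V)$ {\it linked} if $U,V$ are indecomposable and $w$-spherical, and $\Hom^*(U,V)$ is spanned by a nonzero $f\colon U\to V[1]$. Then $W=\Tw_UV$ lies in a triangle
\begin{equation}\label{farey}\tag{E3.4.1}
V\xrightarrow{\ i\ }W\xrightarrow{\ r\ }U\xrightarrow{\ f\ }V[1].
\end{equation}
By Serre duality, the composites of $f$ with the generator of $\Hom^*(V,U)$ are nonzero. So $\Hom^*(V,W)=\Bbbk i$ and $\Hom^*(W,U)=\Bbbk r$. Hence $(W,V[d])$ and $(U,W[d])$ are linked, and $\Tw_VW\cong U$.

{\it Step 1.} Let $\Psi=\Tw_{C_1}\Tw_{C_2}$. Then $\Psi\OO\cong\OO(1)$, so there is a triangle $\OO\to\Psi\OO\to C_1$. The preceding paragraph gives $\Psi C_1\cong C_2$. Consequently
\begin{align*}
\Psi^2C_1&\cong\cone(C_1[-d]\to C_2)[-d],\\
\Psi^3C_1&\cong\cone(C_2[-d]\to\Psi^2C_1)[-d]\cong C_1[-c],
\end{align*}
and $\Psi^3C_2\cong C_2[-c]$. It follows that $\bigoplus_{k\ge1}H(\Psi^kC_1)$ has a basis in the degrees
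\begin{equation}\label{degs}\tag{E3.4.2}
mc\quad\text{and}\quad mc+d\qquad(m\ge1).
\end{equation}

{\it Step 2.} Suppose that $H(f)=0$ in \eqref{farey}. We claim that $H$ also kills the generators $f'\colon W\to V[w]$ and $f''\colon U\to W[w]$ of the two new linked pairs. Let $\theta$ span the radical of $\End^*(W)$. If $\theta g\neq0$ for a homogeneous $g\in H(W)$, then Serre duality makes $g$ a split epimorphism. This is impossible since $\OO$ is exceptional. So $H(\theta)=0$. Now $if'$ and $f''r$ are multiples of $\theta$, while $H(i)$ is injective and $H(r)$ is surjective. The claim follows.

Record graded dimensions in a variable $z$, and put $u=z^{-d}$. If $H(U),H(V)$ have graded dimensions $(\alpha,\beta)$, the two new pairs have graded dimensions $(\alpha+\beta,u\beta)$ and $(\alpha,u(\alpha+\beta))$. Start from $(C_2,C_1)$, which gives $z^d(0,1)$, and apply the two operations alternately. After $N+1$ rounds we obtain $z^d$ times a pair of polynomials in $u$ congruent to $(1+Nu,u)$ modulo $u^2$. The property $\Psi^3X\cong X[-c]$ passes from $U$ and $V$ to $W$.

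So for each $N\geq1$ there is a $w$-spherical object $C$ with $\Psi^3C\cong C[-c]$ such that $H(C)$ has graded dimension $z^d\alpha(u)$, where
$$\alpha(u)=1+Nu+\cdots$$
has nonnegative coefficients. Let $L$ be the degree of $\alpha$.

{\it Step 3.} Let $n\geq1$ be minimal with $nc/d>L+1$, and put $A=\Psi^{3n}\Tw_C\OO$. This object is exceptional. The successive cones in
$$\Psi\OO\to\Psi^2\OO\to\dots\to\Psi^{3n}\OO\to A$$
are the objects $\Psi^kC_1$ for $1\le k<3n$, and $G=\Hom^*(C,\OO)\otimes C[1-nc]$. Each of these cones $X$ satisfies $h^j(X,\OO)=h^{w-j}(\OO,X)$.

The graded dimension of $H(G)$ is $z^{nc+d}\alpha(u)\alpha(u^{-1})$. So $H(G)$ lies in degrees $j$ with $j/d>2$. For $j_0=nc+d-(L-1)d$ we have
$$h^{j_0}(\OO,G)\ge N,\qquad3<j_0/d\le3+c/d.$$
Together with \eqref{degs}, this shows that every $H(X)$ lies in degrees $>d$ if $d>0$, and in degrees $<2d$ if $d<0$.

Put $a=\min(0,d)$. Then every $H(X)$ vanishes in degrees $a-1$ and $a+d$. Also $H(\Psi\OO)$ lies in degrees $0$ and $d$, and $h(\Psi\OO,\OO)=0$. Therefore
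$$h^{a-1}(\OO,A)=0,\qquad h^a(\OO,A)\ne0,\qquad h^{1-a}(A,\OO)=0.$$
By \eqref{degs}, the objects $\Psi^kC_1$ contribute at most two dimensions to any one degree. So $h^{j_0}(\OO,A)$ tends to infinity with $N$. On the other hand $h^{j_0-2a+1}(A,\OO)\le2$. Indeed, $G$ contributes $h^{d+2a-j_0}(\OO,G)$, which is zero because $(d+2a-j_0)/d<0$.

Apply Lemma \ref{cone} to $\OO$ and $A[a]$. We obtain bricks $Z$ for which $h^{j_0-a+1}(Z,Z)$ tends to infinity with $N$. Since $j_0$ takes only finitely many values, $\T$ is not shift-finite.
\end{proof}

\begin{proposition}\label{triples}
Let $\T$ be shift-finite, and let $(\OO,\OO(1),E)$ be an exceptional sequence with $h(\OO,E)=2$. Then both $(\OO,\OO(1))$ and $(\OO(1),E)$ are Kronecker pairs of gap zero.
\end{proposition}

\begin{proof}
By \eqref{tors} and passage to $\T^{op}$, it suffices to show that $d=0$. Suppose $d\ne0$. Up to shift and exchange of $x$ and $y$, there are three possibilities for $\pi E$.

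If $\pi E=S_0\oplus S_\infty[i]$, then the gaps of the pairs $(\OO(n),E)$ are unbounded by Lemma \ref{kron}(3,4). If $\pi E=S_0\oplus S_0[i]$, then the map
$$\Hom^*(\OO,\OO(1))\to\Hom^*(\OO(1),E)^\vee\otimes\Hom^*(\OO,E)$$
kills $x$, so the exceptional pair $(\OO,R_E\OO(1))$ has $h\geq4$. Both cases contradict Proposition \ref{pairs}. The case $\pi E=S_0^{(2)}$ contradicts Lemma \ref{cusp}.
\end{proof}

Finally we consider, in a shift-finite category, an exceptional sequence
\begin{equation}\label{four}\tag{E3.5.1}
(\OO,\OO(1),E,E')\quad\text{with}\quad\pi E\cong\pi E'\cong S_0,\quad h(E,E')\in\{0,2\}.
\end{equation}
Mutating $\OO(1)$ to the right through $\K'=\langle E,E'\rangle$ gives an exceptional pair $(\OO,R)$ and a triangle $R\to\OO(1)\to Z$. Here $Z\in\K'$ corepresents $\Hom(\OO(1),-)$ on $\K'$.

If $h(E,E')=0$, then $Z=E\oplus E'$, and we put $d'=1$. If $h(E,E')=2$, then $Z$ is torsion of length one in $\K'$, by the dual of \eqref{tors}. We then choose the basis $x',y'$ for $\K'$ so that $Z$ lies at the point $0$, and put $d'=\deg x'$. In both cases $\End^*(Z)$ has a basis $1,\eta$ with $\deg\eta=1-d'$.

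\begin{proposition}\label{quads}
In the situation \eqref{four} the following hold.
\begin{enumerate}
\item[(1)] If $h(E,E')=0$ or $d+d'\ne1$, then $\Hom^*(\OO,R)$ has a basis consisting of a lift of $x$ and an element of degree $2-d'$.
\item[(2)] Either $dd'=0$ or $d=d'=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\Hom^*(\OO(1),\pi Z)=\End^*(Z)$. So $\pi Z$ is torsion of length two at the point $0$. Suppose it is a shift of $S_0^{(2)}$. Then $h(E,E')=2$, and we may take $\eta$ nilpotent. It acts nontrivially on $\Bbbk[t]/(t^2)$, hence as a multiple of $t$. Comparing degrees gives $d+d'=1$.

Otherwise $\pi Z$ is a sum of two shifts of $S_0$, and $\OO(1)\to Z$ factors through some $\iota\colon S_0\to Z$. The map $(\iota,\eta\iota)\colon S_0\oplus S_0[d'-1]\to\pi Z$ is bijective on $\Hom^*(\OO(1),-)$. Its cone is torsion, and hence zero. Thus
\begin{equation}\label{split}\tag{E3.6.1}
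\Hom^*(P,Z)=\iota\Hom^*(P,S_0)\oplus\eta\iota\Hom^*(P,S_0)\qquad(P\in\K).
\end{equation}
In particular $\Hom^*(\OO,\OO(1))\to\Hom^*(\OO,Z)$ has kernel $\Bbbk x$ and a one-dimensional cokernel in degree $1-d'$. This proves (1).

(2) Suppose not. By Proposition \ref{pairs}, $d,d'\in\{\pm1,\pm2\}$. Since $h(S_\infty,-)$ vanishes on $\K'$, the objects $\OO$ and $\OO(1)$ have the same projection $Z$ to $\K'$. So if $h(E,E')=2$, the reversed sequence is of type \eqref{four} in $\T^{op}$, with $d$ and $d'$ exchanged. It is therefore enough to treat the following two cases.

{\it Case 1: $d=-2$; or $d=-1$ and $d'\ne2$; or $d=2$ and $d'\in\{1,2\}$.} Here $d+d'\neq1$, so \eqref{split} holds. Let $P=S_0^{(2)}$, and let $f\colon P\to Z$ be the projection $P\to S_0$ followed by $\iota$. Then $\Hom^*(P,Z)$ has basis $f,f\xi,\eta f,\eta f\xi$, and $ft=0$. So $\ker\partial$ has basis $(1,1),(t,0),(t\xi,0)$, in degrees $0,d,1-d$. The cokernel of $\partial$ is one-dimensional, in degree $D=2-2d-d'$. The possible values are
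$$\begin{array}{c|c|c}
d&1-d&D\\\hline
-2&3&4,\ 5,\ 7,\ 8\\
-1&2&3,\ 5,\ 6\\
2&-1&-3,\ -4
\end{array}$$
In each case $D$ divides none of $1,d,1-d$. So Lemma \ref{zigzag} applies with $j=d$, a contradiction.

{\it Case 2: $(d,d')=(2,-1)$.} Let $P=S_0$, so that $\deg\xi=-1$ and $\deg\eta=2$. Let $f$ be a nonzero element of lowest degree in $\Hom^*(P,Z)$, and shift $Z$ so that $\deg f=0$. If \eqref{split} holds, then $f=\iota\xi$. The kernel of $\partial$ has a basis in degrees $0,-1$, and the cokernel has one in degrees $1,3$. If $\pi Z$ is a shift of $S_0^{(2)}$, then $\Hom^*(P,Z)$ has a basis in degrees $0,3$. The kernel has a basis in degrees $0,-1,2$, and the cokernel lies in degree $3$. Either way Lemma \ref{zigzag} applies with $D=3$ and $j=-1$, a contradiction.
\end{proof}

\section{Kronecker pairs of gap zero}

In this section $\T$ is connected and carries a monoidal triangulated structure that is not $\fpd$-wild. We fix an extendable Kronecker pair of gap zero, so that $\K\simeq D^b(\coh\PP^1)$. Choose $E_1,\dots,E_m$ as in Lemma \ref{conn}.

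By Lemma \ref{unit} and \eqref{tors}, each $\pi E_i$ is torsion. Let
$$\omega\colon\T\to D^b(\Bbbk(t))$$
send $X$ to the generic fibre of $\pi X$. Its kernel $\T_0$ is generated by the $E_i$ and the $S_\lambda$. Since $\T/\langle E_1,\dots,E_m\rangle\simeq\K$, the functor $\omega$ identifies $\T/\T_0$ with $D^b(\Bbbk(t))$.

Choose $\lambda$ outside the supports of the $\pi E_i$, and put $S=S_\lambda$. Then $S$ is $1$-spherical in $\T$. The twist $\Phi=\Tw_S$ sends $\OO(n)$ to $\OO(n+1)$, and it fixes every $E_i$ and every $S_\mu$ up to isomorphism.

\begin{lemma}\label{rank}
$\omega(\one)$ has total dimension one. Up to a fixed shift, $\omega(M\otimes X)\cong\omega(M)\otimes_{\Bbbk(t)}\omega(X)$ for all $M$ and $X$.
\end{lemma}

\begin{proof}
Put $F=M\otimes-$. Decomposing $M$ into indecomposables, we see that $h^j(B,FB)$ is bounded on bricks $B$, for each $j$. We claim that $F(\T_0)\subseteq\T_0$.

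It suffices to show that $FZ\in\T_0$ for $Z=S_\mu$ and for $Z=\Hom^*(\OO,E_i)^\vee\otimes E_i$, because $h(\OO,E_i)\ne0$. In each case there is a triangle $B\to\OO\to Z$ with $B$ exceptional. Applying $\Phi^n$ gives triangles $B_n\to\OO(n)\to Z$ for all $n\in\Z$. The numbers $h^j(Z,FZ)$, $h^j(B_n,FB_n)$ and $h^j(\OO(n),F\OO(n))$ are bounded in $n$. Using these three facts in turn, we obtain
\begin{equation}\label{approx}\tag{E4.1.1}
h^j(\OO(n),FZ)\approx h^j(B_n,FZ)\approx h^j(B_n,F\OO(n))\approx h^{j+1}(Z,F\OO(n)).
\end{equation}
Here $\approx$ means that the difference is bounded in $n$, for fixed $j$.

Cohomological functors of finite type on $D^b(\coh\PP^1)$ are representable \cite{BK}. So there is a complex $N$ on $\PP^1$ such that the last term of \eqref{approx} equals $\dim H^{j+1}(\PP^1,N(n))$. The first term is $\dim H^j(\PP^1,(\pi FZ)(-n))$. Let $a_j$ and $b_j$ be the ranks of the $j$-th cohomology sheaves of $\pi FZ$ and $N$. Comparing linear growth as $n\to-\infty$ gives $a_j=b_j$. Comparing it as $n\to+\infty$ gives $a_{j-1}=b_{j+1}$. So $a_j$ is $2$-periodic and finitely supported, and hence zero. This proves the claim.

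Thus $F$ induces an exact endofunctor of $D^b(\Bbbk(t))$. Every object there is a sum of shifts of $\omega(\OO)$, so
$$\omega(M\otimes X)\cong\omega(M\otimes\OO)\otimes_{\Bbbk(t)}\omega(X).$$
Taking $M=\OO$ and $X=\one$ shows that $\omega(\one)$ has dimension one. Taking $X=\one$ and $M$ arbitrary then shows that $\omega(M\otimes\OO)$ is a fixed shift of $\omega(M)$.
\end{proof}

\begin{corollary}\label{parallel}
Let $S'$ be a torsion object of length one for another extendable Kronecker pair of gap zero. Then $\chi(S',S)=0$.
\end{corollary}

\begin{proof}
Lemma \ref{rank} gives $\chi(\one,S)=\pm1$. Applied to the image of the second pair under $\Phi^n$, it gives $\chi(\one,\Phi^nS')=\pm1$ for all $n$. But $[\Phi^nS']=[S']-n\chi(S,S')[S]$ in the Grothendieck group. So $\chi(S',S)=-\chi(S,S')=0$.
\end{proof}

The star-shaped brick sets in the next proof come from \cite[Lemma 6.4]{ZZ}.

\begin{lemma}\label{long}
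There is no Kronecker pair $(A,B)$ of nonzero gap with a morphism $y'\colon A\to B$ such that $\omega(A)$ has dimension one and $\omega(y')$ is invertible.
\end{lemma}

\begin{proof}
Suppose there is such a pair. Complete $y'$ to a basis $x',y'$ with $\deg x'=e\ne0$, and write $\OO'(n)$ for the exceptional objects of Lemma \ref{kron}. The cone of $y'$ lies in $\T_0$, so $\omega(\OO'(n))\cong\omega(A)$ for all $n$. The cone $M$ of $x'^4\colon A[-4e]\to\OO'(4)$ is indecomposable, and
$$\omega(M)\cong\omega(A)\oplus\omega(A)[1-4e].$$
The number $|1-4e|$ is odd and at least $3$. By Lemma \ref{rank} we can therefore shift $M$ so that $F=M\otimes-$ satisfies
$$\omega(FX)\cong\omega(X)[s]\oplus\omega(X)[1-s]\qquad\text{for some }s\ge2.$$

The objects $\OO[s]$ and $S_\mu$, $\mu\in\PP^1$, form a brick set. The complex $\pi F(\OO[s])$ has a summand $\OO(n)[1]$. So $\Hom(S_\mu,F(\OO[s]))\ne0$ for all $\mu$.

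Let $G(X)$ be the cohomology sheaf of $\pi FX$ in degree $-s$. The sheaves $G(\OO(-1))$ and $G(\OO)$ have rank one. Let $\mathcal L$ and $\mathcal L'$ be their quotients by torsion. Every nonzero morphism $\OO(-1)\to\OO$ has its cone in $\T_0$, and so induces a nonzero map $\mathcal L\to\mathcal L'$. Since $G$ is $\Bbbk$-linear, $\dim\Hom(\mathcal L,\mathcal L')\ge2$. Thus $\deg\mathcal L<\deg\mathcal L'$, and none of these maps is surjective. It follows that the torsion sheaf $G(S_\mu)$ is nonzero. Hence $\Hom(\OO[s],FS_\mu)\ne0$ for all $\mu$.

Using $N$ of the points $\mu$, we obtain a matrix that dominates the adjacency matrix of a star with $N$ leaves. So $\fpd(M)\ge\sqrt N$ for all $N$, a contradiction.
\end{proof}

\section{Categories with a structure that is not wild}

A {\it squid algebra} is given by the Kronecker quiver with linearly oriented arms starting at its second vertex. The arms are indexed by distinct points $\lambda\in\PP^1$. The relations say that the first arrow of the arm $\lambda$ kills the linear form in $x,y$ vanishing at $\lambda$. These algebras are due to Brenner and Butler. A squid algebra has global dimension at most two. It is the endomorphism algebra of a tilting sheaf on a weighted projective line, with weight $p$ at $\lambda$ if that arm has $p-1$ vertices. The two Kronecker vertices correspond to line bundles and the others to torsion sheaves \cite{CK}.

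\begin{theorem}\label{class}
Suppose that $\T$ is connected and has a monoidal triangulated structure that is not $\fpd$-wild. Then $\T$ is Dynkin, Euclidean, or equivalent to $\A(p,q,d)$ with $d\in\{1,2\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{unit}, $\T$ is shift-finite. Assume that it is not Dynkin. By Lemma \ref{dynkin} and Proposition \ref{pairs}, there is an extendable Kronecker pair $(\OO,\OO(1))$, and $|d|\le2$. We choose it with $d=0$ if this is possible.

{\it Step 1: every extendable sequence $(\OO,\OO(1),E)$ has $h(\OO,E)\le1$.} Otherwise, by Proposition \ref{triples}, both $(\OO,\OO(1))$ and $(\OO(1),E)$ have gap zero. A torsion object $S'$ of length one for the second pair is a cone of a morphism $\OO(1)\to E[i]$. So $\chi(S',S)=-1$, contrary to Corollary \ref{parallel}.

{\it Step 2: no sequence \eqref{four} is extendable.} Suppose that one is, and first let $d\ne0$. By Proposition \ref{quads}(2), either $d'=0$ or $d=d'=1$. In the first case $(E,E')$ has gap zero. In the second case $(\OO,R)$ has gap zero, by Proposition \ref{quads}(1). Both pairs are extendable, which contradicts our choice.

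Now let $d=0$. If $h(E,E')=0$ or $d'=0$, then $(\OO,R)$ is a Kronecker pair of gap $2-d'\ne0$, and $\omega$ inverts the lift of $x$. This contradicts Lemma \ref{long}. Otherwise $(L_\OO E,L_\OO E')$ is a Kronecker pair of gap $|d'|\ne0$. For $X\in\K'$ we have $\omega(L_\OO X)\cong\Hom^*(\OO,X)\otimes\Bbbk(t)[1]$. This has dimension one for $X=E$ and vanishes for $X=\cone(y')$. Lemma \ref{long} is contradicted again.

{\it Step 3: the graded endomorphism algebra.} Choose $E_1,\dots,E_m$ as in Lemma \ref{conn}. By Step 1 we can shift them so that $\pi E_i\cong S_{\lambda_i}$. Let $i<j$ and $h(E_i,E_j)\ne0$. If every morphism in $\Hom^*(E_i,E_j)$ induced zero on $\Hom^*(\OO,-)$, then $h(\OO,L_{E_i}E_j)=h(E_i,E_j)+1$, contrary to Step 1. So some morphism induces an isomorphism. It has degree zero, and $\lambda_i=\lambda_j$.

Conversely, let $i<j$ and $\lambda_i=\lambda_j$. We may choose $x,y$ so that this point is $0$. Step 2 and Proposition \ref{pairs} then give $h(E_i,E_j)=1$. It follows that
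$$\Lambda=\End^*(\OO\oplus\OO(1)\oplus E_1\oplus\dots\oplus E_m)$$
is a squid algebra, graded so that $x$ has degree $d$ and all other arrows have degree zero.

{\it Step 4: the case $d=0$.} We have a tilting object, so $\T\simeq D^b(\coh\mathbb X)$ for a weighted projective line $\mathbb X$. If $\mathbb X$ is domestic, then $\T$ is Euclidean \cite{GL}. Otherwise its weight sequence dominates one of $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. Omitting some of the $E_i$ then gives an extendable sequence generating $D^b(\coh\mathbb X')$, with $\mathbb X'$ tubular. This category has an autoequivalence that sends the ordinary simple sheaves to vector bundles \cite{LM}. The image of $(\OO,\OO(1))$ is an extendable pair of gap zero for which $\chi(S',S)=\operatorname{rank}S'\ne0$. This contradicts Corollary \ref{parallel}.

{\it Step 5: the case $d\ne0$.} We may assume $d>0$. There are arms only at $0$ and $\infty$, say with $p-1$ and $q-1$ vertices. The algebra $\Lambda$ has projective dimension at most two as a bimodule, so $HH^n(\Lambda,\Lambda[2-n])=0$ for $n\geq3$. By Kadeishvili's criterion \cite[Theorem 4.7]{ST}, this vanishing implies that $\Lambda$ is intrinsically formal. Thus $\T$ is the perfect derived category of $\Lambda$.

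The same argument applies to $\A(p,q,d)$. Its indecomposable projectives form two chains from $\OO$ to $\OO(1)$, with composites $x$ and $y$. Replace each intermediate projective $P$ by $\cone(P\to\OO(1))$. After suitable shifts, the result is a full exceptional sequence with graded endomorphism algebra $\Lambda$. Hence $\T\simeq\A(p,q,d)$.
\end{proof}

\section{Monoidal structures and the categories $\A(p,q,d)$}

The following construction is a dg variant of the bialgebra structures in \cite{HT} and \cite[Example 7.1]{ZZ}.

\begin{lemma}\label{construct}
Let $U$ be a member of a full exceptional sequence of $\T$. There is a monoidal triangulated structure on $\T$ with unit $U$ for which there are triangles
$$\Hom^*(U,M)\otimes_\Bbbk X\to M\otimes X\to L_UM\otimes_\Bbbk\Hom^*(U,X).$$
\end{lemma}

\begin{proof}
Take a full exceptional sequence $(U=E_1,\dots,E_n)$. In a dg enhancement, keep the morphism complexes from $E_i$ to $E_j$ for $i<j$, together with the scalar endomorphisms. Then $\T$ is the derived category of right dg modules over this directed dg category whose total cohomology is finite dimensional. An object $X$ has components $X_i=\RHom(E_i,X)$, and $X_1$ is a submodule. The object $U$ is $\Bbbk$ placed at the vertex $1$.

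Define $X\otimes Y$ as the pushout of $X\otimes_\Bbbk Y_1\leftarrow X_1\otimes_\Bbbk Y_1\to X_1\otimes_\Bbbk Y$. Explicitly,
$$(X\otimes Y)_1=X_1\otimes_\Bbbk Y_1,\qquad(X\otimes Y)_i=(X_i\otimes_\Bbbk Y_1)\oplus(X_1\otimes_\Bbbk Y_i)\quad(i>1).$$
In an iterated product, with any bracketing, the component at $i>1$ is the sum of the tensor products having one factor at $i$ and all other factors at $1$. So the constraints for complexes of vector spaces make this a dg monoidal structure with unit $U$. It preserves cones and acyclic modules in each variable, and therefore descends to $\T$. The triangle comes from the exact sequence
$$0\to M_1\otimes_\Bbbk X\to M\otimes X\to(M/M_1)\otimes_\Bbbk X_1\to0.\qedhere$$
\end{proof}

For the rest of this section let $\T=\A(p,q,d)$ with $d\le2$. We need a coarse form of the arc model for gentle algebras \cite{HKK}, which we derive directly.

Graded representations are representations of the covering quiver. Its arrows are the pairs $(\alpha,j)$, where $j\in\Z$ is the degree at the source of the arrow $\alpha$. The covering quiver consists of $d$ infinite lines, permuted cyclically by $[1]$. Orient each line so that the arrows of the first path point forward. Then $j$ is weakly increasing along the line.

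Place $(\alpha,j)$ at height $j$ on the left edge of a vertical strip if $\alpha$ belongs to the first path, and on the right edge otherwise. An indecomposable $X$ is an interval module, bounded by two arrows. We call the two corresponding points the {\it feet} of $X$, and picture $X$ as an arc joining them. Let $I(X)$ be the interval spanned by their heights. We call $X$ a {\it bridge} if its feet are on different edges. The shift $[1]$ lowers all heights by one.

Fix $c\ge2$. Two indecomposables are {\it near} if they have feet on the same edge at distance at most $c$. They {\it cross} if their feet alternate along the boundary of the strip.

\begin{lemma}\label{strip}
Let $X$ and $Y$ be indecomposable.
\begin{enumerate}
\item[(1)] $h^0(X,Y)\le2$. At most $2\max(p,q)$ members of a brick set have a foot at a given point.
\item[(2)] Suppose that $X,Y$ are not near. Then $h^0(X,Y)+h^0(Y,X)\neq0$ if and only if they cross. If they cross and $d=1$, then $h^0(X,Y)+h^1(X,Y)\ne0$.
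\end{enumerate}
\end{lemma}

\begin{proof}
For two interval modules, $\dim\Hom_{\rm gr}+\dim\Ext^1_{\rm gr}\le1$. So both dimensions are determined by the Euler form $\langle-,-\rangle$ of the covering quiver. Truncate a line far away, and let $1_\alpha$ be the characteristic vector of the vertices beyond the arrow $\alpha$. Order the arrows by listing the backward ones in decreasing position, followed by the forward ones in increasing position. This order follows the boundary of the strip. Counting vertices and arrows shows that $\langle1_\alpha,1_\beta\rangle$ is $1$ if $\alpha\succeq\beta$ and is $0$ otherwise.

An interval module has dimension vector $1_\alpha-1_{\alpha'}$. So two distinct intervals bounded on the same side by the same arrow satisfy $\langle X,Y\rangle+\langle Y,X\rangle=1$. They cannot both belong to a brick set. Together with \eqref{orbit} this proves (1).

For intervals on one line with four distinct bounding arrows, $\langle X,Y\rangle=-\langle Y,X\rangle$. This number is nonzero exactly when the arrows alternate. If $X,Y$ are not near, then shifting one of them by $\pm1$ does not change the order of the feet. By \eqref{orbit}, this proves (2) when $X,Y$ lie on the same line. Otherwise $d=2$, and
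$$\langle X,Y[-1]\rangle=\langle X,Y[1]\rangle=-\langle Y,X[-1]\rangle.$$
So one of $\Ext^1_{\rm gr}(X,Y[-1])$ and $\Ext^1_{\rm gr}(Y,X[-1])$ is nonzero exactly when $X,Y$ cross.
\end{proof}

\begin{lemma}\label{potential}
For a finite brick set $\phi$, put $a_{YX}=1$ if $X$ is near $Y$, or if $X$ has a left foot with height within $c$ of $I(Y)$. Put $a_{YX}=0$ otherwise. The spectral radius of $(a_{YX})$ is bounded independently of $\phi$.
\end{lemma}

\begin{proof}
Here ``bounded'' means bounded in terms of $p,q,c$. We write $\approx$ and $\gtrsim$ for equality and inequality up to a bounded additive error. By Lemma \ref{strip}, each member of $\phi$ is near boundedly many others, and members that cross are near.

Choose heights $\pm H$ far beyond all feet, and consider the integer points between them on both edges. Let $s_0\le\dots\le s_N$ list $-H$, the heights of the left feet of the bridges in $\phi$, and $H$. Define $t_0\le\dots\le t_N$ in the same way on the right edge. Call these points {\it marked}. For a left point $x$ put $\iota(x)=\max\{i:s_i\le x\}$, and define $\iota$ for right points using the $t_i$.

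Let $\Gamma$ be the graph that joins consecutive points on each edge, and joins the two feet of each member of $\phi$ that is not a bridge. It has bounded valence. Let $\delta(x)$ be the distance in $\Gamma$ from $x$ to the set of marked points.

The values of $\iota$ at the two feet of a member of $\phi$ differ by a bounded amount, because the difference counts only bridges that are near it. So $\iota$ changes by a bounded amount along each edge of $\Gamma$. Hence there is a bounded $C$ with the following properties. At most $C^{k+1}$ points have given $\iota$ and $\delta=k$. At most $C^{k+1}$ points are at distance $k$ from the feet of a given member.

Define $g(0)=0$, and let $g(l)-g(l-1)$ be $1$ if $s_l<t_l$ and $-1$ otherwise. Put
$$\psi(x)=\begin{cases}g(\iota(x))+\delta(x)&\text{on the left edge},\\ g(\iota(x))-\delta(x)&\text{on the right edge}.\end{cases}$$
This function changes by a bounded amount between consecutive points, and between the two feet of a member of $\phi$. For $Y\in\phi$, let $\iota(Y)$, $\delta(Y)$ and $\psi(Y)$ be the values at a chosen foot. Put $\kappa=2C$. We claim that
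\begin{equation}\label{sum}\tag{E6.3.1}
\sum_{x\text{ left},\ x\in I(Y)}\kappa^{\psi(Y)-\psi(x)}\quad\text{is bounded.}
\end{equation}

First suppose that both feet of $Y$ are on the left. Then $\iota(x)\approx\iota(Y)$. Consider a shortest path from $x$ to a marked point. If it leaves $I(Y)$, it does so through a foot of $Y$ or along an arc that crosses $Y$. If it does not, it ends at a foot of $Y$ or at the foot of a bridge that crosses $Y$. In all cases it passes within bounded distance of a foot of $Y$. Thus $\delta(x)\gtrsim\delta(Y)+\operatorname{dist}_\Gamma(x,Y)$, and \eqref{sum} follows.

Now suppose that $Y$ has a right foot. Then $g(\iota(Y))\gtrsim\psi(Y)$. Put $i=\iota(x)$. If $i$ exceeds the value of $\iota$ at both feet of $Y$, then $Y$ has a right foot $y\ge x$. For $\iota(y)<l\le i$ we get $s_l\le x\le y<t_l$. If $i$ is less than both values, then $Y$ has a right foot $y\le x$. For $i<l\le\iota(y)$ we get $t_l\le y\le x<s_l$. In the remaining case $i\approx\iota(Y)$. So $g(i)\approx g(\iota(Y))+|i-\iota(Y)|$ in all three cases. Therefore
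$$\psi(x)\gtrsim\psi(Y)+|\iota(x)-\iota(Y)|+\delta(x),$$
and \eqref{sum} follows again.

Put $v_X=\kappa^{-\psi(X)}$. By \eqref{sum} and Lemma \ref{strip}(1), the ratios $\sum_Xa_{YX}v_X/v_Y$ are bounded. Since $v$ is positive, their maximum bounds the spectral radius.
\end{proof}

\begin{proposition}\label{finite}
The categories in Theorem \ref{main}(1b,1c) have $\fpd$-finite monoidal triangulated structures.
\end{proposition}

\begin{proof}
Lemma \ref{strip}(2) has the following consequence. Let $X,Y$ belong to a brick set, and let $X'$ be an indecomposable obtained by moving each foot of $X$ by at most $c-2$. If $h^0(Y,X')\ne0$, then $X$ is near $Y$. Indeed, otherwise $X'$ crosses $Y$, and then so does $X$.

Suppose first that $(p,q)\ne(1,1)$. Let $U$ be the simple representation at an interior vertex of one of the two paths. It belongs to the full exceptional sequence of simples. Both its feet lie on the same edge, which we may take to be the left one after reflecting the strip. Use the structure of Lemma \ref{construct}, and fix $M$. Then
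$$h^0(Y,M\otimes X)\le\sum_ih^i(U,M)\,h^0(Y,X[-i])+\sum_jh^0(Y,(L_UM)[-j])\,h^0(U[-j],X).$$

Let $X,Y$ belong to a brick set, and take $c$ large in terms of $M$. The first sum is bounded, and it vanishes unless $X$ is near $Y$. By Lemma \ref{strip}(2), a nonzero term of the second sum requires $j$ to be within bounded distance both of a left foot of $X$ and of $I(Y)$. So the second sum is also bounded, and it vanishes unless $a_{YX}=1$. The matrix of $M\otimes-$ is thus dominated by a fixed multiple of $(a_{YX})$. By Lemma \ref{potential}, $\fpd(M)<\infty$.

Now let $p=q=1$, with $d=2$ or $\chr\Bbbk=2$. Then $\Bbbk[x,y]$, with $\deg x=d$ and $\deg y=0$, is graded commutative. Give $x$ and $y$ an additional weight one. Take the perfect weight-graded dg modules, modulo the tensor ideal generated by the twists of $\Bbbk$. As for $\PP^1$, the Koszul and \v Cech complexes show that this quotient is generated by the Kronecker pair $(\OO,\OO(1))$. So it is a monoidal triangulated category equivalent to $\T$.

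The functor $\OO(1)\otimes-$ sends $\OO(n)$ to $\OO(n+1)$, fixes $S_0^{(m)}$, and shifts $S_\infty^{(m)}$ by $-d$. Hence it moves feet by a bounded amount. Every $M$ is an iterated extension of shifts of $\OO$ and $\OO(1)$. So on brick sets, $h^0(Y,M\otimes X)$ is bounded, and for large $c$ it vanishes unless $X$ is near $Y$. Again $\fpd(M)<\infty$.
\end{proof}

\begin{proposition}\label{char}
If $\chr\Bbbk\ne2$, then every monoidal triangulated structure on $\A(1,1,1)$ is $\fpd$-wild.
\end{proposition}

\begin{proof}
Here the bridges are the shifts of the $\OO(n)$. Let $\rk X$ be the number of bridges among the indecomposable summands of $X$. It equals $\lim_{n\to\infty}h(\OO(-n),X)/n$, so it is subadditive on triangles. It is congruent to $\chi(X,S_0)$ modulo $2$, so it is additive modulo $2$. By Lemma \ref{kron}(2), the function $n\mapsto\rk F\OO(n)$ is convex on $\Z$ for every exact functor $F$. In particular it is constant if it is bounded.

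Suppose that some structure is not wild, and let $F=M\otimes-$. As a graded representation, $\OO(n)$ has boundedly many composition factors in each degree. So $F\OO(n)$ has bounded dimension in each degree, and is supported within bounded distance of $I(\OO(n))$. Hence all but boundedly many of its summands have both feet in $I(\OO(n))$, at distance more than $2$ from the ends. A bridge with this property crosses $\OO(n)$. By Lemma \ref{strip}(2),
$$\rk F\OO(n)\le h^0(\OO(n),F\OO(n))+h^1(\OO(n),F\OO(n))+\text{constant}.$$
The right side is bounded. So $\rk(M\otimes\OO(n))$ does not depend on $n$.

An indecomposable torsion object $X$ is a cone of a morphism between two bridges. So $\rk(\OO\otimes X)$ is even, and $X\not\cong\one$. By Lemma \ref{unit}, $\one$ is a shift of some $\OO(a)$. Thus $\rk(M\otimes\OO(n))=\rk M$ for all $M$ and $n$, and the torsion objects form a right ideal. If $X$ is torsion, then $n\mapsto\rk(\OO(n)\otimes X)$ is bounded and convex, and it vanishes at $a$. So it is zero, and the torsion objects also form a left ideal.

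The quotient by this ideal is a nonzero suspended monoidal category in which $x$ and $y$ are invertible. So its unit has an invertible endomorphism $t$ of degree one. The graded endomorphism ring of the unit of a suspended monoidal category is graded commutative \cite{SA}. Hence $t^2=-t^2$, and $\chr\Bbbk=2$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\T$ has a structure that is not $\fpd$-wild. By Theorem \ref{class} and Proposition \ref{char}, $\T$ is Euclidean or satisfies one of (1a), (1b) and (1c). In the last three cases there is an $\fpd$-finite structure, by \cite[Theorem 0.3(1)]{ZZ} and Proposition \ref{finite}. In the Euclidean case there is an $\fpd$-tame structure and no $\fpd$-finite one, by \cite[Theorem 0.3(2,4)]{ZZ}. All three parts follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
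Existence is Lemma \ref{construct}. The implication (a) $\Rightarrow$ (b) is \cite[Theorem 0.3(1)]{ZZ}, and (b) $\Rightarrow$ (c) is immediate.

For (c) $\Rightarrow$ (a), suppose that $\T$ is not Dynkin. By Lemma \ref{dynkin} there is an extendable pair with $h\ge2$. If $h\ge3$, then all structures are wild, by Proposition \ref{pairs} and Lemma \ref{unit}. Otherwise it is a Kronecker pair. Apply Lemma \ref{construct} with $U=\OO$, and let $M=\OO(-1)$. Since $h(\OO,M)=0$, we have $M\otimes X\cong M\otimes_\Bbbk\Hom^*(\OO,X)$. Hence
$$\Hom^*(\OO(n),M\otimes\OO(n))\cong\Hom^*(\OO(n),\OO(-1))\otimes_\Bbbk\Hom^*(\OO,\OO(n)).$$
By Lemma \ref{kron}(2), the part of degree one has dimension at least $n$. So the indecomposable object $M[1]$ has infinite $\fpd$.
\end{proof}

\section{Examples}

\begin{example}
Take the quiver with two parallel paths of lengths $p\ge q$, and let $A$ be its path algebra modulo all paths of length two. The $\Ext$-algebra of the simple modules is a path algebra of the same shape, with all arrows in degree one. It is intrinsically formal, as in Step 5 of Theorem \ref{class}. So $D^b(A\text{-mod})$ is Euclidean if $p=q$, and is $\A(p,q,p-q)$ if $p>q$. All three parts of Theorem \ref{main} occur in this family. There is a finite structure if $p-q\in\{1,2\}$. There is a tame structure but no finite one if $p=q$. All structures are wild if $p-q\ge3$.
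\end{example}

\begin{example}\label{tubular}
Let $\mathbb X$ be a tubular weighted projective line. By \cite[Proposition 6.5]{ZZ}, no structure on $D^b(\coh\mathbb X)$ is $\fpd$-finite. Step 4 of Theorem \ref{class} shows that all of them are $\fpd$-wild. The same therefore holds for the derived categories of tubular algebras, although these algebras have tame representation type.
\end{example}

\begin{example}\label{auslander}
Let $A$ be the Auslander algebra of $\Bbbk[\epsilon]/(\epsilon^2)$. Its two standard modules form a Kronecker pair of gap one, so $D^b(A\text{-mod})\simeq\A(1,1,1)$. This category has an $\fpd$-finite structure in characteristic two. In every other characteristic, all its structures are $\fpd$-wild.
\end{example}

\end{document}
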